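\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dl}{(D_{\mathrm{left}})^{\alpha}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{Step #1.}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\keywords{Marchaud fractional derivative, fractional Laplacian, nondivergence form equations,
weak Harnack inequality, Evans--Krylov theorem, subordinator}
\subjclass[2020]{Primary: 35R11, 35B65, 35K55. Secondary: 26A33, 35D40, 60G51}

\begin{document}

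\title[Fractional derivatives and Krylov--Safonov estimates]{One-sided fractional derivatives,\\
nondivergence form equations,\\ and Krylov--Safonov estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the weak Harnack inequality and interior H\"older estimates for nondivergence form equations
with measurable coefficients and a Marchaud derivative of order $\alpha$ in time. The operator in space
is either of second order or nonlocal of order $2s$. The constants are independent of $\alpha\in(0,1)$,
and indeed of the memory kernel, and they stay bounded as $s\to1^-$. For second order equations we also
prove an Aleksandrov--Bakelman--Pucci maximum principle and an Evans--Krylov theorem.
The main tool is a principle that transfers classical parabolic estimates to equations with memory.
\end{abstract}

\maketitle

\section{Introduction and main results}

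N.~V.~Krylov and M.~V.~Safonov \cite{KS} proved that solutions of
$$u_t=a^{ij}(t,x)u_{ij}$$
are H\"older continuous whenever the matrix $(a^{ij})$ is bounded and uniformly positive. The regularity
theory of fully nonlinear equations rests on this theorem. Models of diffusion with memory lead one to ask:
\begin{center}
\textit{Does it survive when $u_t$ is replaced by a derivative of order $0<\alpha<1$?}
\end{center}
The relevant derivative is the one of Marchaud \cite{Marchaud},
\begin{equation}\label{eq:Marchaud}
\dl u(t)=c_\alpha\int_0^\infty\frac{u(t)-u(t-\tau)}{\tau^{1+\alpha}}\,d\tau,\qquad c_\alpha=\frac{\alpha}{\Gamma(1-\alpha)},
\end{equation}
which is the Caputo derivative if $u$ is constant before the initial time. Stinga and Vaughan \cite{SV}
identified the limits of $\dl u$ and $(-\Delta)^su$, as the orders tend to $0$ and $1$, for $u$ in weighted
Sobolev spaces. They did so by means of bounds that are independent of the order. Those bounds concern a fixed
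function. To follow solutions of equations through the same limits, one needs regularity estimates that are
independent of the order. For second order nondivergence form equations with measurable coefficients,
we are not aware of any earlier estimate of this kind, even for a single $\alpha<1$.

We prove such estimates here, for a general class of one-sided derivatives. A function
$k:(0,\infty)\to[0,\infty)$ is an \emph{admissible kernel} if it is nonincreasing, right continuous,
integrable near $0$, tends to $0$ at infinity, and there is a nonincreasing $\ell\geq0$, integrable near $0$, with
$$\int_0^\tau k(\tau-\tau')\ell(\tau')\,d\tau'=1\quad\hbox{for all}~\tau>0.$$
Let $\nu=-dk$, so that $k(\tau)=\nu((\tau,\infty))$, and set
$$\D u(t)=\int_0^\infty\big(u(t)-u(t-\tau)\big)\,\nu(d\tau),\qquad U(\tau)=\int_0^\tau\ell(\tau')\,d\tau'.$$
The derivative \eqref{eq:Marchaud} corresponds to
$$k(\tau)=\frac{\tau^{-\alpha}}{\Gamma(1-\alpha)},\qquad\ell(\tau)=\frac{\tau^{\alpha-1}}{\Gamma(\alpha)},
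\qquad U(\tau)=\frac{\tau^\alpha}{\Gamma(1+\alpha)}.$$
Every completely monotone $k$ that is integrable near $0$, with $k(0^+)=\infty$ and $k(\infty)=0$, is admissible,
see \cite{SSV}. This covers multi-term, tempered and distributed order derivatives.

Fix $0<\lambda\leq\Lambda$. Let $\Lc_1$ be the class of operators $Lu=\operatorname{tr}(AD^2u)$ on $\R^n$ with
constant symmetric $A$ such that $\lambda I\leq A\leq\Lambda I$. For $0<s<1$, let $\Lc_s$ be the
Caffarelli--Silvestre class \cite{CS} of operators comparable to $-(-\Delta)^s$, namely,
$$Lu(x)=(1-s)\int_{\R^n}\frac{u(x+y)+u(x-y)-2u(x)}{|y|^{n+2s}}\,a(y)\,dy,\qquad\lambda\leq a\leq\Lambda.$$
The extremal operators are $\M^-u=\inf_{L\in\Lc_s}Lu$ and $\M^+u=\sup_{L\in\Lc_s}Lu$. The intrinsic cylinders are
$$Q_\rho=J_{\rho^{2s}}\times B_\rho,\quad\hbox{where}~J_a=\{t\leq0:U(-t)<a\}.$$
We fix $s_0\in(0,1]$ and call a constant \emph{universal} if it depends only on $n,\lambda,\Lambda$ and $s_0$.
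Thus universal constants depend neither on $k$ nor on $s\in[s_0,1]$. Equations are understood in the viscosity sense
(Definition \ref{def:viscosity}).

\begin{thm}[Krylov--Safonov estimates with memory]\label{thm:KS}
There are universal constants $C>0$ and $\vep,\beta\in(0,1)$ with the following properties. Let $k$ be admissible,
$s_0\leq s\leq1$, $K\geq0$, and let $u:(-\infty,0]\times\R^n\to\R$ be bounded.
\begin{enumerate}[$(a)$]
\item If $u\geq0$ and $\D u-\M^-u\geq-K$ in $Q_1$, then
\begin{equation}\label{eq:WH}
\bigg(\iint_{Q^-}u(t,x)^\vep\,\ell(-t)\,dx\,dt\bigg)^{1/\vep}\leq C\Big(\inf_{Q^+}u+K\Big),
\end{equation}
where $Q^-=\{t<0:\frac12<U(-t)<\frac34\}\times B_{1/2}$ and $Q^+=J_{1/4}\times B_{1/2}$.
\item If
\begin{equation}\label{eq:class}
\D u-\M^-u\geq-K\quad\hbox{and}\quad\D u-\M^+u\leq K
\end{equation}
in $Q_1$, then, for all $(t,x),(t',x')\in Q_{1/2}$,
\begin{equation}\label{eq:Holder}
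|u(t,x)-u(t',x')|\leq C\big(\|u\|_{L^\infty}+K\big)\big(|x-x'|+U(|t-t'|)^{\frac1{2s}}\big)^\beta.
\end{equation}
\end{enumerate}
\end{thm}

When $s=1$, the values of $u$ for $|x|>1$ play no role. Any classical solution of
$\dl u=a^{ij}(t,x)u_{ij}+f$, with $\lambda I\leq(a^{ij})\leq\Lambda I$ and $|f|\leq K$, satisfies \eqref{eq:class}.
So the answer to the question above is yes, with one exponent and one constant for all $0<\alpha<1$.

For second order equations there is also a maximum principle with an integral norm of the right hand side.

\begin{thm}[Aleksandrov--Bakelman--Pucci estimate with memory]\label{thm:ABP}
Let $k$ be admissible, $s=1$, $t_1<0$ and $f\in C([t_1,0]\times\overline{B_R})$. Suppose that $u$ is bounded,
that $\D u-\M^+u\leq f$ in $(t_1,0]\times B_R$, and that $u\leq0$ in the rest of $(-\infty,0]\times\overline{B_R}$. Then
$$\sup_{B_R}u(0,\cdot)\leq CR^{\frac n{n+1}}\bigg(\int_{t_1}^0\int_{B_R}f_+(t,x)^{n+1}\,\ell(-t)\,dx\,dt\bigg)^{\frac1{n+1}},$$
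where $C$ depends only on $n,\lambda$ and $\Lambda$.
\end{thm}

Our last result shows that Bellman equations with a Marchaud derivative have classical solutions in the interior.
Let $F$ be a function on symmetric matrices with $F(0)=0$ and
$\lambda\operatorname{tr}Y\leq F(X+Y)-F(X)\leq\Lambda\operatorname{tr}Y$ for $Y\geq0$.

\begin{thm}[Fully nonlinear equations]\label{thm:EK}
Let $0<\alpha_0\leq\alpha<1$. Let $u$ be bounded and continuous on $(-\infty,0]\times\overline{B_1}$, and suppose that
$$\dl u=F(D^2u)\quad\hbox{in}~(-1,0]\times B_1.$$
Put $Q=(-1/2,0]\times B_{1/2}$.
\begin{enumerate}[$(a)$]
\item The derivatives $u_t$ and $\nabla u$ exist in $Q$, and
$\|u_t\|_{C^{\sigma}(Q)}+\|\nabla u\|_{C^{\sigma}(Q)}\leq C\|u\|_{L^\infty}$.
\item If $F$ is convex or concave, and $[u(t,\cdot)]_{C^\gamma(B_1)}\leq M$ for all $t\leq-1$ and some $\gamma\in(0,1)$,
then $u$ is a classical solution in $Q$, and $\|D^2u\|_{C^\sigma(Q)}\leq C(\|u\|_{L^\infty}+M)$.
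\end{enumerate}
The constants $\sigma,C>0$ depend only on $n,\lambda,\Lambda,\alpha_0$ and, in $(b)$, on $\gamma$.
\end{thm}

The closest earlier work is that of Allen \cite{Allen1,Allen2}. He proved H\"older estimates for nondivergence form
equations with a Marchaud derivative and an operator of order $2s<2$ in space. They are stable as $\alpha\to1^-$, but they rely on
the nonlocality in space and do not reach $s=1$. On the other hand, \cite{Allen2} allows rough, variable kernels in time,
which we do not treat. In divergence form, De Giorgi--Nash--Moser estimates are due to Zacher \cite{Z1,Z2},
to Allen, Caffarelli and Vasseur \cite{ACV} in the doubly nonlocal case, and to Kubica, Ryszewska and Zacher \cite{KRZ}
for distributed order derivatives. For second order nondivergence form equations, Dong and Kim \cite{DK} obtained $L^p$
estimates when the coefficients have small mean oscillation in $x$. Well-posedness in the viscosity sense is
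studied in \cite{Namba,TY}. One cannot replace the left hand side of \eqref{eq:WH} by a supremum: the full Harnack
inequality fails for $\dl u+(-\Delta)^su=0$ when $n\geq2s$, see \cite{DKSZ}.

The classical proofs start from the area formula for a map whose Jacobian is $u_t\det D^2u$. The equation controls
$\D u$, not $u_t$, so this argument is not available. We use instead that $-\D$ generates a random motion $r\mapsto t-S_r$
into the past, where $S$ is a subordinator. We freeze a path of $S$ and solve a \emph{classical} parabolic Pucci equation in
the variables $(r,x)$, with data read along that path. The data are very rough in $r$, but the classical estimates
do not notice this. Since $\M^-$ is concave, the average over all paths is a subsolution of the equation
with memory. This is the content of Theorem \ref{thm:transference}.

Several ingredients of this argument have precedents. The representation of linear time-fractional equations
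by subordinators is well known \cite{BM,HKT,MGZ}. Krylov and Priola \cite{KP} transferred Schauder and Sobolev estimates by
averaging over the paths of a Poisson process. Bounding the value of a control problem by revealing the noise
in advance is a standard device in stochastic control \cite{BSS,Rogers}. The steps from the weak Harnack inequality to H\"older
continuity, and from there to higher regularity, follow the patterns of \cite{CC,CS}.

Section \ref{sec:prelim} collects facts about admissible kernels and viscosity solutions.
The transference principle is established in Section \ref{sec:transference}. We deduce Theorems \ref{thm:KS} and
\ref{thm:ABP} in Section \ref{sec:KS}, and Theorem \ref{thm:EK} in Section \ref{sec:EK}.
We write $B=B_1$ and $u_\pm=\max(\pm u,0)$.

\section{Memory kernels and viscosity solutions}\label{sec:prelim}

\subsection{The subordinator}

Let $k$ be admissible. The number $\kappa=\int\min(1,\tau)\,\nu(d\tau)=\int_0^1k$ is finite and positive. Hence there is
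a right continuous nondecreasing process $(S_r)_{r\geq0}$, with $S_0=0$ and stationary independent increments, such that
$$\E e^{-zS_r}=e^{-r\phi(z)},\qquad\phi(z)=\int_0^\infty(1-e^{-z\tau})\,\nu(d\tau).$$
Almost surely $S_r\to\infty$ as $r\to\infty$. Put $P_r\psi(t)=\E\psi(t-S_r)$. If $\psi$ is smooth and bounded with bounded
derivatives, then
\begin{equation}\label{eq:generator}
\lim_{r\to0^+}\frac{\psi(t)-P_r\psi(t)}{r}=\D\psi(t).
\end{equation}
See \cite{Bertoin} for these facts.

\begin{lem}\label{lem:S}
The following hold for all $r,\tau>0$.
\begin{enumerate}[$(1)$]
\item $\E\int_0^\infty\psi(S_{r'})\,dr'=\int_0^\infty\psi\,\ell\,d\tau'$ for every Borel function $\psi\geq0$.
\item $U$ is a concave, hence subadditive, homeomorphism of $[0,\infty)$.
\item $\nu([\tau,\infty))\leq1/U(\tau)$.
\item $\Prob(S_r\geq\tau)\leq r/U(\tau)$ and $\Prob(S_r\leq\tau)\leq2^{1-r/(2U(\tau))}$.
\end{enumerate}
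\end{lem}

\begin{proof}
The Laplace transforms of $k$ and $\ell$ satisfy $\phi(z)=z\widehat k(z)$ and $\widehat k(z)\widehat\ell(z)=1/z$.
So both measures in $(1)$ have Laplace transform $1/\phi$. Since $\phi(0^+)=0$, we get $\int_0^\infty\ell=\infty$. As $\ell$ is
nonincreasing, it is positive, and $(2)$ follows. Since $k$ is nonincreasing, $k(\tau)U(\tau)\leq1$. This and the
continuity of $U$ give $(3)$.

The function $p(r)=\Prob(S_r\leq\tau)$ is nonincreasing and satisfies $p(r+r')\leq p(r)p(r')$. By $(1)$, its integral is
$U(\tau)$. Thus $U(\tau)\leq r\sum_{j\geq0}p(r)^j$, that is, $\Prob(S_r>\tau)\leq r/U(\tau)$. The first bound in $(4)$ follows by the
continuity of $U$. Also $rp(r)\leq U(\tau)$, so $p(2U(\tau))\leq1/2$, and submultiplicativity gives the second bound.
\end{proof}

\subsection{Viscosity solutions}

A \emph{test function} at $(t,x)$ is a bounded Borel function $\varphi$ on $(-\infty,t]\times\R^n$ that is $C^2$ on
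$[t-\theta,t]\times\overline{B_\theta(x)}$ for some $\theta>0$. Then $\D\varphi(t,x)$ and $\M^\pm\varphi(t,x)$ are well defined.

\begin{defn}\label{def:viscosity}
Let $Q=(t_1,t_0]\times\Omega$, with $\Omega$ a ball, and let $f:Q\to\R$. A bounded Borel function $u$ on $(-\infty,t_0]\times\R^n$
satisfies $\D u-\M^-u\geq f$ in $Q$ if it is lower semicontinuous on $\overline Q$ and
$$\D\varphi(t,x)-\M^-\varphi(t,x)\geq f(t,x)$$
whenever $(t,x)\in Q$, $\varphi$ is a test function at $(t,x)$, and $u-\varphi$ attains its minimum over
$(-\infty,t]\times\R^n$ at $(t,x)$. The reverse inequalities are defined with upper semicontinuity and maxima.
The same definitions apply with $\M^+u$ or $F(D^2u)$ in place of $\M^-u$.
\end{defn}

Classical solutions are viscosity solutions. If $s=1$, a test function may be changed freely for $x\notin\overline\Omega$.
So in that case $u$ only needs to be given on $(-\infty,t_0]\times\overline\Omega$, and we extend it by zero.

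\begin{rem}[Scaling]\label{rem:scaling}
If $\D u-\M^-u\geq f$, then $\tilde u(t,x)=u(t,\rho x)$ satisfies the same inequality with the admissible kernel
$\tilde k=\rho^{2s}k$ and right hand side $\rho^{2s}f(t,\rho x)$. Here $\tilde\ell=\rho^{-2s}\ell$, and the cylinder $Q_a$
of $\tilde k$ corresponds to the cylinder $Q_{a\rho}$ of $k$. There is no need to rescale time.
\end{rem}

\begin{rem}[Tails]\label{rem:tails}
Suppose that $\D u-\M^-u\geq f$ in $Q$. Let $z$ be bounded, Borel, and zero in a neighborhood of $\overline Q$
relative to $\{t\leq t_0\}$. If $\varphi$ tests $u+z$, then $\varphi-z$ tests $u$. Since
$\M^-(\varphi-z)\geq\M^-\varphi-\M^+z$, we find that
$$\D(u+z)-\M^-(u+z)\geq f-\int_0^\infty z(t-\tau,x)\,\nu(d\tau)-\M^+z\quad\hbox{in}~Q.$$
\end{rem}

\section{The transference principle}\label{sec:transference}

\subsection{Classical parabolic equations}

The variable $r$ increases as one moves into the past, so we write classical parabolic equations backward in $r$.
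We use the following known results. All functions and right hand sides in them are bounded and continuous,
and the equations hold in the usual viscosity sense.

\begin{thm}\label{thm:classical}
Let $s_0\leq s\leq1$.
\begin{enumerate}[$(1)$]
\item For every $f\in C([0,T]\times\overline B)$ there is a solution $v\in C([0,T]\times\R^n)$ of
$-\partial_rv-\M^-v=f$ in $[0,T)\times B$ that vanishes for $r=T$ and for $x\notin B$.
\item If $-\partial_rv_1-\M^-v_1\leq f_1$ and $-\partial_rv_2-\M^-v_2\geq f_2$, then $z=v_1-v_2$ satisfies
$-\partial_rz-\M^+z\leq f_1-f_2$. The same is true with a fixed $L\in\Lc_s$ in place of both $\M^-$ and $\M^+$.
Such inequalities are preserved by uniform limits.
\item There are universal $\vep_0\in(0,1]$ and $C_0\geq1$ such that, if $v\geq0$ on $[0,\infty)\times\R^n$ and
$-\partial_rv-\M^-v\geq0$ in $[0,\infty)\times B$, then
$$\int_{j/8}^{(j+1)/8}\int_{B_{1/2}}v^{\vep_0}\,dy\,dr\leq C_0^{\,j}\,v(0,x)^{\vep_0}\quad\hbox{for all}~x\in B_{1/2},~j=1,2,\ldots$$
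\item If $s=1$, the solution in $(1)$ satisfies $|v|\leq C(n,\lambda,\Lambda)\|f\|_{L^{n+1}((0,T)\times B)}$.
\end{enumerate}
\end{thm}

For $(1)$ and $(2)$, see \cite{CIL,CKLS,IS} when $s=1$, and \cite{CD1,CD2} when $s<1$. Part $(3)$ is the parabolic weak Harnack
inequality, applied along chains of $O(j)$ cylinders. It is proved in \cite{KS,Wang,IS} for $s=1$, and in \cite{CD1,SS} for
$s<1$ with constants that are uniform as $s\to1^-$. Part $(4)$ is the estimate of Krylov and Tso \cite{Krylov,Tso}, whose constant is
independent of $T$. It applies directly when $f$ is smooth, because $v$ is then a classical solution, and in general by approximation.

We need to solve
\begin{equation}\label{eq:frozen}
-\partial_rv-\M^-v=H-Gv\quad\hbox{in}~[0,\infty)\times B
\end{equation}
with data that are discontinuous in $r$. Let $\Y$ be the space of bounded measurable functions
$H:[0,\infty)\to C(\overline B)$ that vanish for large $r$, and put $\|H\|_1=\int_0^\infty\|H(r)\|_{L^\infty(B)}\,dr$.
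Let $\zeta_\delta\geq0$ be a smooth function on $\R^n$ with integral $1$, supported in $B_\delta$.

\begin{lem}\label{lem:V}
To all $G,H\in\Y$ with $G\geq0$ one can associate a continuous function $v=V[G,H]$ on $[0,\infty)\times\R^n$,
vanishing for $x\notin B$, in such a way that the following hold.
\begin{enumerate}[$(1)$]
\item $V[G,0]=0$ and $V[G,H]-V[G',H']\leq\|(H-H')_+\|_1+\|G-G'\|_1\|H'\|_1$. In particular, $|v|\leq\|H\|_1$.
\item $v(r,x)=V[G(r+\cdot),H(r+\cdot)](0,x)$ for all $r\geq0$.
\item For $L\in\Lc_s$, $r>0$ and $|x|<1-\delta$, with convolutions in $x$,
$$v*\zeta_\delta(0,x)-v*\zeta_\delta(r,x)\leq\int_0^r\big[v*L\zeta_\delta+(H-Gv)*\zeta_\delta\big](r',x)\,dr'.$$
\item $V[G,-\partial_r\psi-\M^-\psi+G\psi]=\psi$ for every $\psi\in C_c^\infty((0,\infty)\times B)$.
\item If $H=G$, then $0\leq v\leq1$ and $-\partial_rv-\M^-v\geq0$ in $[0,\infty)\times B$.
\item If $s=1$ and $G=0$, then $|v|\leq C(n,\lambda,\Lambda)\|H\|_{L^{n+1}((0,\infty)\times B)}$.
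\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that all data are continuous and vanish for $r\geq T-1$. Let $v,v'$ solve \eqref{eq:frozen} in
$[0,T)\times B$ with data $(G,H)$ and $(G',H')$, and vanish for $r=T$ and for $x\notin B$. By Theorem \ref{thm:classical}$(2)$,
the difference $z=v-v'$ satisfies
$$-\partial_rz-\M^+z\leq p(r)-Gz,$$
where $p(r)=\|(H-H')_+(r)\|_{L^\infty}+\|(G-G')(r)\|_{L^\infty}\|v'\|_{L^\infty}$.
For $\eta>0$, the function $z-\int_r^Tp-\eta(T-r)$ cannot have a positive maximum, since there we would get
$p+\eta\leq p-Gz\leq p$. Therefore
\begin{equation}\label{eq:contraction}
v(r,x)-v'(r,x)\leq\int_r^Tp(r')\,dr'.
\end{equation}
This gives uniqueness and $(1)$. It also gives existence. Indeed, send $z\in C([0,T]\times\overline B)$ to the solution in Theorem
\ref{thm:classical}$(1)$ with $f=H-Gz$. By \eqref{eq:contraction} with $G=G'=0$, some power of this map is a contraction.
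The solution vanishes for $r\geq T-1$ by \eqref{eq:contraction}. We extend it by zero and call it $V[G,H]$.

Parts $(2)$ and $(4)$ follow from uniqueness, and $(6)$ is Theorem \ref{thm:classical}$(4)$. If $H=G$, then $v\geq0$ by $(1)$.
The maximum principle argument above, applied to $z=v-1$, gives $v\leq1$. Hence $H-Gv\geq0$, and $(5)$ holds.

To prove $(3)$, note that $\M^-\leq L$, so $-\partial_rv-Lv\leq H-Gv$. By Theorem \ref{thm:classical}$(2)$, this linear
inequality passes to convex combinations of translates, and then to mollifications in $(r,x)$. These are smooth,
so they satisfy it pointwise. Integrate in $r$ and remove the mollification in $r$ to obtain $(3)$.

For general data, mollify $G$ and $H$ in $r$. The mollified data are continuous, and they converge in $\|\cdot\|_1$ and in $L^{n+1}$.
The relations $G\geq0$ and $H=G$ are preserved. By $(1)$, the corresponding solutions converge uniformly, and the limit is the same for any
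continuous approximations in $\|\cdot\|_1$. We define $V[G,H]$ as this limit. Each of $(1)$--$(6)$ passes to the limit.
In $(3)$ we use that $L\zeta_\delta\in L^1(\R^n)$.
\end{proof}

\subsection{Averaging over the paths}

\begin{thm}[Transference]\label{thm:transference}
Let $t_1<0$. Let $g,h$ be continuous and compactly supported on $\R\times\overline B$, with $g\geq0$, and with $h\leq0$ for $t\leq t_1$.
Define the random elements of $\Y$
$$G_t(r)=g(t-S_r,\cdot),\qquad H_t(r)=h(t-S_r,\cdot).$$
Suppose that $\D u-\M^-u\geq h-gu$ in $(t_1,0]\times B$, and that $u\geq0$ in the rest of $(-\infty,0]\times\R^n$. Then
$$u(t,x)\geq\E\,V[G_t,H_t](0,x)\quad\hbox{for all}~t\leq0,~x\in\R^n.$$
\end{thm}

\begin{proof}
Write $v_t=V[G_t,H_t]$ and $w(t,x)=\E v_t(0,x)$.

\step{1} The function $w$ is well defined, bounded and continuous on $\R^{n+1}$.

\smallskip

By Lemma \ref{lem:V}$(1)$, $V$ is continuous with respect to $\|\cdot\|_1$. So $v_t$ is measurable, and $v_t(0,x)$ is continuous in
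$(t,x)$ along almost every path. Let $h$ be supported in $[a,a']\times\overline B$. For $t\leq t_2$ we have
$$|v_t|\leq\|H_t\|_1\leq\|h\|_{L^\infty}\,|\{r:S_r\leq t_2-a\}|,$$
which is integrable by Lemma \ref{lem:S}$(1)$. Thus $w$ is continuous by dominated convergence. Since $\ell$ is nonincreasing, we also get
$|w|\leq\E\|H_t\|_1\leq\|h\|_{L^\infty}U(a'-a)$.

Note that $w=0$ if $x\notin B$ or $t<a$. In particular, $w$ is uniformly continuous on $\{t\leq1\}$. If $t\leq t_1$, then
$H_t\leq0$, so $w(t,\cdot)\leq0$.

\step{2} Put $f=h-gw$. Let $w_\delta$ and $f_\delta$ be the mollifications of $w$ and $f$ in $(t,x)$ at scale $\delta$, using
$\zeta_\delta$ in the variable $x$. Then
\begin{equation}\label{eq:sub}
\D w_\delta-\M^-w_\delta\leq f_\delta\quad\hbox{in}~\R\times B_{1-\delta}.
\end{equation}

The process $S'_{r'}=S_{r+r'}-S_r$ is a copy of $S$ that is independent of $S_r$. Moreover,
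$G_t(r+r')=g(t-S_r-S'_{r'},\cdot)$, and likewise for $H_t$. So Lemma \ref{lem:V}$(2)$ gives
$$\E\big[v_t(r,x)\,\big|\,S_r\big]=w(t-S_r,x).$$
Since $G_t(r)$ and $H_t(r)$ are functions of $S_r$, it follows that
$$\E v_t(r,x)=P_rw(t,x),\qquad\E\big[(H_t-G_tv_t)(r,x)\big]=P_rf(t,x).$$
Fix $L\in\Lc_s$, and take expectations in Lemma \ref{lem:V}$(3)$. Then mollify in $t$, which commutes with $P_r$. We obtain
$$w_\delta(t,x)-P_rw_\delta(t,x)\leq\int_0^rP_{r'}(Lw_\delta+f_\delta)(t,x)\,dr'\quad\hbox{for}~|x|<1-\delta.$$
Divide by $r$ and let $r\to0^+$. By \eqref{eq:generator}, $\D w_\delta\leq Lw_\delta+f_\delta$. As $L$ is arbitrary,
\eqref{eq:sub} holds.

\step{3} We have $u\geq w$ for $t\leq0$.

\smallskip

Let $\xi(t)=(t-t_1+1)_+$. For $t\geq t_1$ we have $\D\xi(t)=\int\min(\tau,t-t_1+1)\,\nu(d\tau)\geq\kappa$.
Fix $\eta>0$ and suppose that
$$-3\mu:=\inf_{t\leq0,\ x\in\R^n}(u-w+\eta\xi)<0.$$
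Outside $(t_1,0]\times B$ we have $u\geq0\geq w$. Also, $u-w$ is lower semicontinuous on the compact set
$[t_1,0]\times\overline B$. Hence, for small $\delta$,
$$u-w\geq-\mu/2\quad\hbox{outside}~(t_1,0]\times B_{1-\delta},\qquad|w_\delta-w|\leq\mu\quad\hbox{for}~t\leq0.$$
Let $\varphi=w_\delta-\eta\xi$. The infimum of $u-\varphi$ is at most $-2\mu$, while $u-\varphi\geq-3\mu/2$ outside
$(t_1,0]\times B_{1-\delta}$. So the infimum is attained at a point of this cylinder. At that point $u\leq w_\delta-2\mu<w$.
Using $g\geq0$, Definition \ref{def:viscosity} and \eqref{eq:sub}, we get there
$$f=h-gw\leq h-gu\leq\D\varphi-\M^-\varphi\leq f_\delta-\eta\kappa.$$
This is impossible for small $\delta$, because $f$ is uniformly continuous on $\R\times\overline B$.
Therefore $u\geq w-\eta\xi$, and we let $\eta\to0^+$.
\end{proof}

\section{Proofs of Theorems \ref{thm:KS} and \ref{thm:ABP}}\label{sec:KS}

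\subsection{Proof of Theorem \ref{thm:KS}$(a)$}

Fix $(t_0,x_0)\in Q^+$. The set $\Gamma=\{u>1\}\cap Q^-$ is open, because $u$ is lower semicontinuous. We will show that
\begin{equation}\label{eq:measure}
m:=\iint_\Gamma\ell(-t)\,dx\,dt\leq C\big(u(t_0,x_0)+K\big)^{\vep_1}
\end{equation}
for universal $C>0$ and $\vep_1\in(0,1)$. This suffices. Indeed, applying \eqref{eq:measure} to $u/\mu$ for every $\mu>0$ bounds the
distribution function of $u$ on $Q^-$. The total measure of $Q^-$ is $|B_{1/2}|/4$, so \eqref{eq:WH} follows with $\vep=\vep_1/2$.

For each path of $S$, let
$$\Gamma_S=\{(r,y):r>0,\ (t_0-S_r,y)\in\Gamma\},\qquad Z_j=\big|\Gamma_S\cap\{j/8<r<(j+1)/8\}\big|.$$

\step{1} For $j\geq1$ we have
\begin{equation}\label{eq:Z1}
\E Z_j\leq2C_0^{\,j}\big(u(t_0,x_0)+2K\big)^{\vep_0}.
\end{equation}

Define $t_1<0$ by $U(-t_1)=1$, so that $Q_1=(t_1,0]\times B$. Let $d(t,x)$ be the distance from $(t,x)$ to $\R^{n+1}\setminus\Gamma$.
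Let $\chi(t)\in[0,1]$ be continuous and compactly supported, equal to $1$ on $[t_1,0]$, and equal to $0$ for $t<0$ with $U(-t)\geq2$.
For $N\geq1$, the functions $g=Nd$ and $h=Nd-K\chi$ satisfy the hypotheses of Theorem \ref{thm:transference}, because $u>1$ wherever $d>0$.
Put $G=G_{t_0}$ and $v_N=V[G,G]$. By Lemmas \ref{lem:V}$(1)$ and \ref{lem:S}$(1)$,
\begin{equation}\label{eq:uvN}
u(t_0,x_0)\geq\E v_N(0,x_0)-K\,\E\int_0^\infty\chi(t_0-S_r)\,dr\geq\E v_N(0,x_0)-2K.
\end{equation}

Fix a path, and let $(r,y)\in\Gamma_S$ be such that $S$ is continuous at $r$. Then $G\geq cN$ in a neighborhood of $(r,y)$, where
$c>0$ and the neighborhood do not depend on $N$. Take a smooth $\psi$ with compact support in this neighborhood, such that
$0\leq\psi\leq1/2$ and $\psi(r,y)=1/2$. For large $N$,
$$-\partial_r\psi-\M^-\psi+G\psi\leq G\quad\hbox{in}~[0,\infty)\times\overline B.$$
Indeed, on the support of $\psi$ the left hand side is at most $C_\psi+G/2$, and elsewhere it equals $-\M^-\psi\leq0$.
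By Lemma \ref{lem:V}$(1)$ and $(4)$, we get $v_N\geq\psi$. Since $S$ has only countably many discontinuities,
$\liminf_Nv_N\geq1/2$ a.e.~in $\Gamma_S$.

By Lemma \ref{lem:V}$(5)$, we may apply Theorem \ref{thm:classical}$(3)$ to $v_N$. Fatou's lemma then gives
$$Z_j\leq2C_0^{\,j}\Big(\liminf_{N\to\infty}v_N(0,x_0)\Big)^{\vep_0}.$$
Take expectations, and use Jensen's inequality, Fatou's lemma and \eqref{eq:uvN}. This proves \eqref{eq:Z1}.

\step{2} We have
\begin{equation}\label{eq:Z2}
\sum_{j\geq1}\E Z_j\geq\frac m2\qquad\hbox{and}\qquad\E Z_j\leq C2^{-j/16}.
\end{equation}

Let $\Gamma^t=\{y:(t,y)\in\Gamma\}$. By the independence of the increments of $S$ and Lemma \ref{lem:S}$(1)$,
\begin{align*}
\sum_{j\geq1}\E Z_j&=\E\int_{1/8}^\infty|\Gamma^{t_0-S_r}|\,dr=\E\int_0^\infty|\Gamma^{t_0-S_{1/8}-\tau}|\,\ell(\tau)\,d\tau\\
&=\int|\Gamma^t|\;\E\big[\ell(t_0-t-S_{1/8});\,S_{1/8}<t_0-t\big]\,dt\\
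&\geq\int|\Gamma^t|\,\ell(-t)\,\Prob(S_{1/8}<t_0-t)\,dt.
\end{align*}
In the last line we used that $\ell$ is nonincreasing and $t_0\leq0$. If $\Gamma^t\neq\emptyset$, then $t<t_0$ and
$U(t_0-t)\geq U(-t)-U(-t_0)>1/4$. So $\Prob(S_{1/8}<t_0-t)\geq1/2$ by Lemma \ref{lem:S}$(4)$, and the first inequality follows.
Next, $Z_j$ vanishes unless $S_{j/8}\leq-t_1$, and $Z_j\leq|B_{1/2}|$. So the second inequality also follows from Lemma \ref{lem:S}$(4)$.

\step{3} Conclusion.

\smallskip

Choose a universal $\theta\in(0,1)$ with $C_0^\theta2^{-(1-\theta)/16}<1$. By \eqref{eq:Z1} and \eqref{eq:Z2},
$$m\leq C\sum_{j\geq1}\Big(C_0^{\,j}\big(u(t_0,x_0)+2K\big)^{\vep_0}\Big)^\theta2^{-j(1-\theta)/16}\leq C\big(u(t_0,x_0)+K\big)^{\theta\vep_0}.$$
This is \eqref{eq:measure}.\qed

\subsection{Proof of Theorem \ref{thm:KS}$(b)$}

Let $b=2^{1/s_0}$ and $A=b^2$. Then $b\geq2$, $b^{2s}\geq4$ and $Q_{1/b}\subset Q^+$. Put $d\mu=\ell(-t)\,dx\,dt$.
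By part $(a)$, there is a universal $c_0\in(0,1)$ such that
\begin{equation}\label{eq:growth}
\inf_{Q_{1/b}}v+K'\geq c_0
\end{equation}
whenever $v\geq0$, $\D v-\M^-v\geq-K'$ in $Q_1$, and $\mu(\{v\geq1\}\cap Q^-)\geq\mu(Q^-)/2$.

\step{1} If $|u|\leq1/2$ and $K\leq c_0/8$, then $\operatorname{osc}_{Q_{A^{-i}}}u\leq A^{-\beta i}$ for all $i\geq0$,
with a universal $\beta\in(0,s_0)$.

\smallskip

We construct a nondecreasing sequence $m_i$ and a nonincreasing sequence $M_i$, for $i\in\mathbb Z$, such that
$$M_i-m_i=A^{-\beta i}\qquad\hbox{and}\qquad m_i\leq u\leq M_i\quad\hbox{in}~Q_{A^{-i}}.$$
For $i\leq0$, take $M_i=-m_i=A^{-\beta i}/2$. Suppose that the sequences are defined up to some $i\geq0$. Let $\rho=A^{-i}/b$ and
$$v(t,x)=2A^{\beta i}\big(u(t,\rho x)-m_i\big).$$
We pass to the rescaled kernel of Remark \ref{rem:scaling}, keeping the notation $\D,\nu,U,\mu,Q_a$. Then $v$ satisfies \eqref{eq:class} in
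$Q_b$ with constant $2A^{\beta i}\rho^{2s}K\leq c_0/4$. By the induction hypothesis,
\begin{equation}\label{eq:shells}
-2(A^{\beta j}-1)\leq v\leq2+2(A^{\beta j}-1)\quad\hbox{in}~Q_{bA^j},~j\geq0.
\end{equation}
These properties are shared by $2-v$. So we may assume that $\mu(\{v\geq1\}\cap Q^-)\geq\mu(Q^-)/2$, the other case being symmetric.

The function $v_-$ vanishes in $Q_b$. We estimate its tails at $(t,x)\in Q_1$. Let $j\geq1$. If $(t-\tau,x)\notin Q_{bA^{j-1}}$, then
$$U(\tau)\geq(bA^{j-1})^{2s}-1\geq A^{2s(j-1)}.$$
By Lemma \ref{lem:S}$(3)$, the set of such $\tau$ has $\nu$-measure at most $A^{-2s(j-1)}$. If $(t,x+y)\notin Q_{bA^{j-1}}$, then
$|y|\geq A^{j-1}$. For $s<1$, the integral of $|y|^{-n-2s}$ over such $y$ is at most $CA^{-2s(j-1)}$, while for $s=1$ we have
$\M^+v_-(t,x)=0$. Hence \eqref{eq:shells} gives
$$\int_0^\infty v_-(t-\tau,x)\,\nu(d\tau)+\M^+v_-(t,x)\leq C\sum_{j\geq1}(A^{\beta j}-1)A^{-2s_0(j-1)}=:\omega(\beta).$$
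Since $\omega(\beta)\to0$ as $\beta\to0^+$, we can fix a universal $\beta$ with $\omega(\beta)\leq c_0/4$ and $1-A^{-\beta}\leq c_0/4$.

By Remark \ref{rem:tails}, $v_+=v+v_-$ satisfies $\D v_+-\M^-v_+\geq-c_0/2$ in $Q_1$. So \eqref{eq:growth} gives $v\geq c_0/2$ in $Q_{1/b}$.
In the original variables,
$$u\geq m_i+\frac{c_0}4A^{-\beta i}\geq M_i-A^{-\beta(i+1)}\quad\hbox{in}~Q_{A^{-i-1}}.$$
We set $M_{i+1}=M_i$ and $m_{i+1}=M_i-A^{-\beta(i+1)}$, which completes the induction.

\step{2} Conclusion.

\smallskip

Since $U$ is subadditive, there is a universal $\rho_0>0$ such that $(t,x)+Q_{\rho_0}\subset Q_1$ for all $(t,x)\in Q_{1/2}$.
After a translation, a rescaling by $\rho_0$ and a division by $C(\|u\|_{L^\infty}+K)$, Step 1 yields
$$\operatorname*{osc}_{(t,x)+Q_\rho}u\leq C\big(\|u\|_{L^\infty}+K\big)\rho^\beta\quad\hbox{for all}~\rho>0.$$
If $t'\leq t$, then $(t',x')\in(t,x)+Q_\rho$ whenever $\rho>|x-x'|+U(t-t')^{1/(2s)}$. This proves \eqref{eq:Holder}.\qed

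\subsection{Proof of Theorem \ref{thm:ABP}}

By Remark \ref{rem:scaling}, we may take $R=1$. Let $\tilde f\geq0$ be a continuous, compactly supported extension of $f_+$ to
$\R\times\overline B$. Apply Theorem \ref{thm:transference} to $-u$, with $g=0$ and $h=-\tilde f$. By Lemma \ref{lem:V}$(6)$,
Jensen's inequality and Lemma \ref{lem:S}$(1)$,
\begin{align*}
u(0,x)&\leq C\,\E\bigg(\int_0^\infty\int_B\tilde f(-S_r,y)^{n+1}\,dy\,dr\bigg)^{\frac1{n+1}}\\
&\leq C\bigg(\int_0^\infty\int_B\tilde f(-\tau,y)^{n+1}\,\ell(\tau)\,dy\,d\tau\bigg)^{\frac1{n+1}}.
\end{align*}
Finally, choose uniformly bounded extensions whose supports shrink to $[t_1,0]\times\overline B$.\qed

\section{Proof of Theorem \ref{thm:EK}}\label{sec:EK}

In this section $s=1$ and $\D=\dl$. We write $\mathcal C_a=(-a,0]\times B_a$. All functions are bounded and continuous on
$(-\infty,0]\times\overline B$.

\subsection{Time slices and differences}

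\begin{lem}\label{lem:slice}
Suppose that $v$ is Lipschitz in $t$, uniformly in $x$, in $Q'=(t_1,0]\times B_a$. Then $\D v$ is continuous in $Q'$.
If $\D v\leq F(D^2v)$ in $Q'$, then, for every $t\in(t_1,0]$,
$$F(D^2v(t,\cdot))\geq\D v(t,\cdot)\quad\hbox{in}~B_a$$
in the elliptic viscosity sense. The same holds with both inequalities reversed.
\end{lem}

\begin{proof}
The continuity of $\D v$ follows by dominated convergence. Let $\psi\in C^2$ be such that $v(t,\cdot)-\psi$ has a strict local maximum at $x$.
Put $\psi_\delta(t',y)=\psi(y)+(t-t')^2/\delta$, and maximize $v-\psi_\delta$ over a fixed small set
$[t-\eta,t]\times\overline{B_\eta(x)}$. The maximum points $(t_\delta,x_\delta)$ tend to $(t,x)$ as $\delta\to0^+$.
Consider the test function that equals $\psi_\delta+(v-\psi_\delta)(t_\delta,x_\delta)$ on
$[t_\delta-\theta,t_\delta]\times\overline{B_\theta(x_\delta)}$, and equals $v$ elsewhere. Both $v$ and $\psi_\delta$ are Lipschitz in time,
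and $\int_0^\theta\tau\,\nu(d\tau)\to0$ as $\theta\to0^+$. So in the limit we get
$\D v(t_\delta,x_\delta)\leq F(D^2\psi(x_\delta))$. Now let $\delta\to0^+$.
\end{proof}

\begin{lem}\label{lem:difference}
If $u_1$ and $u_2$ solve $\D u=F(D^2u)$ in $(t_1,0]\times B$, then $z=u_1-u_2$ satisfies \eqref{eq:class} there with $K=0$.
\end{lem}

\begin{proof}
By symmetry, it is enough to prove that $\D z-\M^+z\leq0$. Let
$$u_1^\delta(t,x)=\sup_{t'\leq0}\Big(u_1(t',x)-\frac{|t-t'|}\delta\Big),\qquad
u_2^\delta(t,x)=\inf_{t'\leq0}\Big(u_2(t',x)+\frac{|t-t'|}\delta\Big).$$
These functions are continuous, uniformly bounded and Lipschitz in $t$. They converge locally uniformly to $u_1$ and $u_2$, and the extrema are
attained with $|t-t'|\leq C\delta$. Translating a test function from $t$ to the extremal time $t'$ shows that $u_1^\delta$ is a
subsolution, and $u_2^\delta$ a supersolution, for $t>t_1+C\delta$.

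Apply Lemma \ref{lem:slice} to both. Then apply, at each fixed time, the elliptic analogue of Theorem \ref{thm:classical}$(2)$ for the
operator $F$, see \cite[Theorem~3.2]{CIL} and \cite[Theorem~5.3]{CC}. We find that $z_\delta=u_1^\delta-u_2^\delta$ satisfies
\begin{equation}\label{eq:zdelta}
\M^+z_\delta(t,\cdot)\geq\D z_\delta(t,\cdot)\quad\hbox{in}~B,~\hbox{for}~t>t_1+C\delta.
\end{equation}

Let $z-\varphi$ attain its maximum over the past at $(t,x)$, where $\varphi$ is $C^2$ on $W=[t-2\theta,t]\times\overline{B_\theta(x)}$.
Put $\tilde\varphi(t',y)=\varphi(t',y)+\eta((t-t')^2+|y-x|^2)$ with $\eta>0$. The maximum points $(t_\delta,x_\delta)$ of
$z_\delta-\tilde\varphi$ over $W$ tend to $(t,x)$. At these points, \eqref{eq:zdelta} gives
\begin{align*}
\M^+\tilde\varphi(t_\delta,x_\delta)&\geq\int_0^\theta\big(\tilde\varphi(t_\delta,x_\delta)-\tilde\varphi(t_\delta-\tau,x_\delta)\big)\,\nu(d\tau)\\
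&\quad+\int_\theta^\infty\big(z_\delta(t_\delta,x_\delta)-z_\delta(t_\delta-\tau,x_\delta)\big)\,\nu(d\tau).
\end{align*}
Let $\delta\to0^+$ and then $\eta\to0^+$. Since $z(t,x)-z(t-\tau,x)\geq\varphi(t,x)-\varphi(t-\tau,x)$, we obtain
$\M^+\varphi(t,x)\geq\D\varphi(t,x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:EK}$(a)$}

Dividing $u$ by a constant preserves the hypotheses on $F$, so we assume that $|u|\leq1$.
Since $\alpha\geq\alpha_0$, Theorem \ref{thm:KS}$(b)$ and Remark \ref{rem:scaling} give an exponent $\beta_1\in(0,\alpha_0\beta/2]$
with the following property. If $z$ satisfies \eqref{eq:class} in $\mathcal C_a$, where $a\leq1$, and $0<a'<a$, then
\begin{equation}\label{eq:interior}
\|z\|_{C^{\beta_1}(\mathcal C_{a'})}\leq C\big(\|z\|_{L^\infty((-\infty,0]\times B_a)}+K\big),
\end{equation}
where $C$ depends also on $a-a'$. We choose $\beta_1$ so that $1/\beta_1$ is not an integer, and set
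$d=1/(16(\lceil1/\beta_1\rceil+1))$. Write $\Delta_hu(t,x)=u(t,x)-u(t-h,x)$.

\step{1} Let $\theta\in[0,1]$ and $a\in[3/4,1]$, and suppose that
\begin{equation}\label{eq:theta}
|\Delta_hu|\leq Ch^\theta\quad\hbox{in}~\mathcal C_a,~\hbox{for all}~h>0.
\end{equation}
Then $z=h^{-\theta}\Delta_hu$ is bounded in $C^{\beta_1}(\mathcal C_{a-3d})$, uniformly in $0<h<d$.

\smallskip

By Lemma \ref{lem:difference}, $z$ satisfies \eqref{eq:class} with $K=0$ in $\mathcal C_{a-2d}$. Let $\chi(t)\in[0,1]$ be smooth, equal to
$0$ for $t\leq-a$ and to $1$ for $t\geq-a+d$. Then $|\chi z|\leq C$ on $(-\infty,0]\times B_a$. For $(t,x)\in\mathcal C_{a-2d}$, let
$\psi(t')=c_\alpha(1-\chi(t'))(t-t')^{-1-\alpha}$, extended by zero for $t'\geq-a+d$. The tail of $(1-\chi)z$ is
$$\bigg|\int\psi(t')z(t',x)\,dt'\bigg|=h^{-\theta}\bigg|\int u(t',x)\big(\psi(t')-\psi(t'+h)\big)\,dt'\bigg|
\leq h^{1-\theta}\|\psi'\|_{L^1}\leq C.$$
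By Remark \ref{rem:tails}, applied to $z$ and to $-z$, the function $\chi z$ satisfies \eqref{eq:class} in $\mathcal C_{a-2d}$ with $K=C$.
The claim follows from \eqref{eq:interior}.

\step{2} The derivative $u_t$ exists, and $\|u_t\|_{C^{\beta_1}(\mathcal C_{3/4})}\leq C$.

\smallskip

Under \eqref{eq:theta}, Step 1 gives $|\Delta_h\Delta_hu|\leq Ch^{\theta+\beta_1}$ in $\mathcal C_{a-4d}$ for $h<d$.
We now use Marchaud's identity $2\Delta_h=\Delta_{2h}+\Delta_h\Delta_h$. Iterating it $m$ times, where $d\leq2^mh<2d$, we get
$$|\Delta_hu|\leq2^{1-m}+C\sum_{i=0}^{m-1}2^{-i}(2^ih)^{\theta+\beta_1}\leq Ch^{\min(\theta+\beta_1,1)}\quad\hbox{in}~\mathcal C_{a-4d},$$
provided that $\theta+\beta_1\neq1$. For $h\geq d$ this bound is trivial. Now \eqref{eq:theta} holds with $\theta=0$ and $a=1$.
After $\lceil1/\beta_1\rceil$ repetitions, it holds with $\theta=1$ and $a=3/4+4d$. One more application of Step 1 shows that the difference
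quotients $\Delta_hu/h$ are bounded in $C^{\beta_1}(\mathcal C_{3/4})$. This proves the claim.

\step{3} The estimate for $\nabla u$.

\smallskip

In $\mathcal C_{5/8}$, write $\D u=I+II$, where
\begin{align*}
I&=c_\alpha\int_0^{1/8}\int_0^\tau u_t(t-\tau',x)\,d\tau'\,\frac{d\tau}{\tau^{1+\alpha}},\\
II&=c_\alpha\int_{1/8}^\infty\big(u(t,x)-u(t-\tau,x)\big)\,\frac{d\tau}{\tau^{1+\alpha}}.
\end{align*}
Since $c_\alpha\leq C\alpha(1-\alpha)$, Step 2 gives $\|I\|_{C^{\beta_1}(\mathcal C_{5/8})}\leq C$, and clearly $|II|\leq C$.
By Lemma \ref{lem:slice}, for every $t\in(-5/8,0]$,
\begin{equation}\label{eq:elliptic}
F(D^2u(t,\cdot))=\D u(t,\cdot)\quad\hbox{in}~B_{5/8}.
\end{equation}
Viscosity solutions of uniformly elliptic equations $F(D^2v)=f$, with $f$ bounded and continuous, satisfy interior $C^{1,\sigma}$ estimates
\cite[Corollary~5.7 and Theorem~8.3]{CC}. So $\|u(t,\cdot)\|_{C^{1,\sigma}(B_{1/2})}\leq C$. We also have
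$\|u(t,\cdot)-u(t',\cdot)\|_{L^\infty(B_{1/2})}\leq C|t-t'|$. By interpolation, $\nabla u$ is H\"older continuous in $t$ as well.\qed

\subsection{Proof of Theorem \ref{thm:EK}$(b)$}

We may assume that $|u|\leq1$ and $M\leq1$. For $-1<t\leq0$ and $x\in B_{5/8}$, apply Theorem \ref{thm:KS}$(b)$ in the cylinder
$(t,x)+Q_\rho$, where $\rho^2=\min(U(1+t),1/16)$. This gives
$$[u(t,\cdot)]_{C^\beta(B_{5/8})}\leq C\rho^{-\beta}\leq C(1+t)^{-1/2},$$
which is integrable on $(-1,0)$. For $t\leq-1$ we have the hypothesis on $[u(t,\cdot)]_{C^\gamma(B_1)}$. Therefore $II(t,\cdot)$ is bounded in
$C^{\min(\beta,\gamma)}(B_{5/8})$, uniformly in $t\in(-1/2,0]$. So the right hand side of \eqref{eq:elliptic} is H\"older continuous in $x$,
with uniform bounds.

For convex or concave $F$, viscosity solutions of $F(D^2v)=f$ with H\"older continuous $f$ satisfy interior $C^{2,\sigma}$ estimates
\cite[Theorems~6.6 and~8.1]{CC}. Hence $\|u(t,\cdot)\|_{C^{2,\sigma}(B_{1/2})}\leq C$. Interpolating with the Lipschitz bound in $t$ shows,
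after decreasing $\sigma$, that $\|D^2u\|_{C^\sigma(Q)}\leq C$. Now \eqref{eq:elliptic} holds pointwise in $Q$, so $u$ is a classical solution.\qed

\begin{thebibliography}{99}

\bibitem{Allen1} M.~Allen,
A nondivergence parabolic problem with a fractional time derivative,
\textit{Differential Integral Equations} \textbf{31} (2018), 215--230.

\bibitem{Allen2} M.~Allen,
H\"older regularity for nondivergence nonlocal parabolic equations,
\textit{Calc. Var. Partial Differential Equations} \textbf{57} (2018), Art.~110.

\bibitem{ACV} M.~Allen, L.~A.~Caffarelli and A.~Vasseur,
A parabolic problem with a fractional time derivative,
\textit{Arch. Ration. Mech. Anal.} \textbf{221} (2016), 603--630.

\bibitem{BM} B.~Baeumer and M.~M.~Meerschaert,
Stochastic solutions for fractional Cauchy problems,
\textit{Fract. Calc. Appl. Anal.} \textbf{4} (2001), 481--500.

\bibitem{Bertoin} J.~Bertoin,
\textit{L\'evy Processes}, Cambridge University Press, Cambridge, 1996.

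\bibitem{BSS} D.~B.~Brown, J.~E.~Smith and P.~Sun,
Information relaxations and duality in stochastic dynamic programs,
\textit{Oper. Res.} \textbf{58} (2010), 785--801.

\bibitem{CC} L.~A.~Caffarelli and X.~Cabr\'e,
\textit{Fully Nonlinear Elliptic Equations}, American Mathematical Society, Providence, RI, 1995.

\bibitem{CS} L.~A.~Caffarelli and L.~Silvestre,
Regularity theory for fully nonlinear integro-differential equations,
\textit{Comm. Pure Appl. Math.} \textbf{62} (2009), 597--638.

\bibitem{CD1} H.~Chang-Lara and G.~D\'avila,
Regularity for solutions of non local parabolic equations,
\textit{Calc. Var. Partial Differential Equations} \textbf{49} (2014), 139--172.

\bibitem{CD2} H.~Chang-Lara and G.~D\'avila,
H\"older estimates for non-local parabolic equations with critical drift,
\textit{J. Differential Equations} \textbf{260} (2016), 4237--4284.

\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions,
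User's guide to viscosity solutions of second order partial differential equations,
\textit{Bull. Amer. Math. Soc.} \textbf{27} (1992), 1--67.

\bibitem{CKLS} M.~G.~Crandall, M.~Kocan, P.-L.~Lions and A.~\'Swi\c{e}ch,
Existence results for boundary problems for uniformly elliptic and parabolic fully nonlinear equations,
\textit{Electron. J. Differential Equations} (1999), No.~24.

\bibitem{DKSZ} D.~Dier, J.~Kemppainen, J.~Siljander and R.~Zacher,
On the parabolic Harnack inequality for non-local diffusion equations,
\textit{Math. Z.} \textbf{295} (2020), 1751--1769.

\bibitem{DK} H.~Dong and D.~Kim,
$L_p$-estimates for time fractional parabolic equations with coefficients measurable in time,
\textit{Adv. Math.} \textbf{345} (2019), 289--345.

\bibitem{HKT} M.~E.~Hern\'andez-Hern\'andez, V.~N.~Kolokoltsov and L.~Toniazzi,
Generalised fractional evolution equations of Caputo type,
\textit{Chaos Solitons Fractals} \textbf{102} (2017), 184--196.

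\bibitem{IS} C.~Imbert and L.~Silvestre,
An introduction to fully nonlinear parabolic equations,
in: \textit{An Introduction to the K\"ahler--Ricci Flow}, 7--88, Lecture Notes in Math. \textbf{2086}, Springer, Cham, 2013.

\bibitem{Krylov} N.~V.~Krylov,
Sequences of convex functions, and estimates of the maximum of the solution of a parabolic equation,
\textit{Sibirsk. Mat. Zh.} \textbf{17} (1976), 290--303.

\bibitem{KP} N.~V.~Krylov and E.~Priola,
Poisson stochastic process and basic Schauder and Sobolev estimates in the theory of parabolic equations,
\textit{Arch. Ration. Mech. Anal.} \textbf{225} (2017), 1089--1126.

\bibitem{KS} N.~V.~Krylov and M.~V.~Safonov,
A property of the solutions of parabolic equations with measurable coefficients,
\textit{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{44} (1980), 161--175.

\bibitem{KRZ} A.~Kubica, K.~Ryszewska and R.~Zacher,
H\"older continuity of weak solutions to evolution equations with distributed order fractional time derivative,
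\textit{Math. Ann.} \textbf{390} (2024), 2513--2592.

\bibitem{MGZ} M.~Magdziarz, J.~Gajda and T.~Zorawik,
Comment on fractional Fokker--Planck equation with space and time dependent drift and diffusion,
\textit{J. Stat. Phys.} \textbf{154} (2014), 1241--1250.

\bibitem{Marchaud} A.~Marchaud,
Sur les d\'eriv\'ees et sur les diff\'erences des fonctions de variables r\'eelles,
\textit{J. Math. Pures Appl.} \textbf{6} (1927), 337--425.

\bibitem{Namba} T.~Namba,
On existence and uniqueness of viscosity solutions for second order fully nonlinear PDEs with Caputo time fractional derivatives,
\textit{NoDEA Nonlinear Differential Equations Appl.} \textbf{25} (2018), Art.~23.

\bibitem{Rogers} L.~C.~G.~Rogers,
Pathwise stochastic optimal control,
\textit{SIAM J. Control Optim.} \textbf{46} (2007), 1116--1132.

\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek,
\textit{Bernstein Functions}, second edition, De Gruyter, Berlin, 2012.

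\bibitem{SS} R.~W.~Schwab and L.~Silvestre,
Regularity for parabolic integro-differential equations with very irregular kernels,
\textit{Anal. PDE} \textbf{9} (2016), 727--772.

\bibitem{SV} P.~R.~Stinga and M.~Vaughan,
One-sided fractional derivatives, fractional Laplacians, and weighted Sobolev spaces,
arXiv:1810.13305 (2018).

\bibitem{TY} E.~Topp and M.~Yangari,
Existence and uniqueness for parabolic problems with Caputo time derivative,
\textit{J. Differential Equations} \textbf{262} (2017), 6018--6046.

\bibitem{Tso} K.~Tso,
On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations,
\textit{Comm. Partial Differential Equations} \textbf{10} (1985), 543--553.

\bibitem{Wang} L.~Wang,
On the regularity theory of fully nonlinear parabolic equations: I,
\textit{Comm. Pure Appl. Math.} \textbf{45} (1992), 27--76.

\bibitem{Z1} R.~Zacher,
A De Giorgi--Nash type theorem for time fractional diffusion equations,
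\textit{Math. Ann.} \textbf{356} (2013), 99--146.

\bibitem{Z2} R.~Zacher,
A weak Harnack inequality for fractional evolution equations with discontinuous coefficients,
\textit{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{12} (2013), 903--940.

\end{thebibliography}
\end{document}
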